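\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cont}{\mathcal C}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp thresholds for the Brezis--Nirenberg theorem on local minimizers of degenerate Kirchhoff functionals}
\author{Claude}
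\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the nonlocal term of a Kirchhoff functional may vanish if its local minimizers in $\Cont^1$ are to be local minimizers in $W^{1,p}_0$. Let $1<p<N$, let the principal part be $\frac1r\n{\nabla u}_p^r$, and let the nonlinearity $f$ have at most critical growth. The implication holds for every continuous $f(x,u)$ if and only if $r\le p+p/N$. It holds for every continuous $f(u)$ if and only if $r\le 2p$ and $r<p^*$. In particular, for the Kirchhoff term $M(t)=t$ with $p=2$ and $N=3$, it is true for autonomous nonlinearities and false in general.

For an arbitrary nondecreasing $M$ we find necessary and sufficient conditions for the $L^\infty$ and the $\Cont^1$ theorems of Iturriaga and Massa, including the borderline cases.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35J20 (35J70, 35J92, 35B45).

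\noindent{\bf Key words and phrases:} Kirchhoff functionals, degenerate nonlocal terms, local minimizers, critical growth, gradient bounds, counterexamples.
\end{abstract}

\section{Introduction}

This paper compares different notions of local minimizer for the energy of the nonlocal problem
\begin{equation}\label{eq_main}
\begin{cases}
-M(\n u_W^p)\Delta_pu=f(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $1<p<N$, and $\n u_W=\n{\nabla u}_p$ is the norm of $W=W_0^{1,p}(\Omega)$. With $\hM(t)=\int_0^tM$ and $F(x,v)=\int_0^vf(x,t)\,dt$, the energy is
\begin{equation}\label{eq_J}
J(u)=\frac1p\hM(\n u_W^p)-\int_\Omega F(x,u),\qquad u\in W.
\end{equation}

If $M$ is constant, a local minimizer in the $\Cont^1$ topology is a local minimizer in $W$. This is due to Brezis and Nirenberg \cite{BN} for $p=2$; see \cite{GPM,GZ,BIU} for other values of $p$. Fan \cite{Fan} treated nonlocal terms that stay away from zero. When $M(0)=0$ these results say nothing about the origin, which is the point that matters most for a mountain pass geometry.

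That case was studied by Iturriaga and Massa \cite{IM}. To describe their results, take the model
\begin{equation}\label{eq_model}
M(s^p)=s^{r-p},\qquad J(u)=\frac1r\n u_W^r-\int_\Omega F(x,u),
\end{equation}
and let $p^*=Np/(N-p)$. For $r>p^*$, the origin can be a local minimizer in $L^\infty$ without being one in $W$ \cite[Theorem 2.1]{IM}. For $r<p^*$ this cannot happen if $f(x,v)\sgn v\le D|v|^{\ell-1}$ with $p\le\ell<p^*$ \cite[Theorem 3.1]{IM}. If moreover $|f(x,v)|\le D|v|^{q-1}$ near $v=0$, where $q\le\ell$ and
\begin{equation}\label{eq_old}
(q-1)(p^*-r)>(r-p)(p^*-\ell),
\end{equation}
then minimality in $\Cont^1$ is already enough \cite[Theorem 3.6]{IM}. To our knowledge these are the best results available. They do not decide whether any condition like \eqref{eq_old} is needed, that is, whether the Brezis--Nirenberg theorem holds in the whole range $r<p^*$.

We show that it does not, and we find the exact ranges. For the model \eqref{eq_model} and $|f(x,v)|\le C(1+|v|^{p^*-1})$ they are as follows (Corollary \ref{cor_model}).
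\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
Every local minimizer in&is one in $W$, for all&if and only if\\ \hline
$L^\infty$&Carath\'eodory $f(x,v)$&$r<p^*$\\
$\Cont^1$&Carath\'eodory $f(x,v)$&$r<p+p/N$\\
$\Cont^1$&continuous $f(x,v)$&$r\le p+p/N$\\
$\Cont^1$&continuous $f(v)$&$r\le2p$ and $r<p^*$
\end{tabular}
\end{center}
For the class of nonlinearities with given exponents $q\le\ell$, the necessary and sufficient replacement for \eqref{eq_old} is
\begin{equation}\label{eq_new}
r<\ell\qquad\text{or}\qquad q(p^*-r)>(r-p)(p^*-\ell).
\end{equation}

The theorems themselves concern general nonlocal terms. Theorems \ref{th_Linf} and \ref{th_C1} require only a lower bound on $M$ near zero. Theorem \ref{th_no} shows that these bounds are necessary for every nondecreasing $M$. The autonomous case is Theorem \ref{th_aut}: under a standard structural hypothesis on $M$, the implication holds for all continuous $f(v)$ exactly when $\liminf_{t\to0}M(t)/t>0$. No assumption on the behavior of $f$ near zero is made there.

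\subsection{Background and methods}

Kirchhoff's model for a vibrating string has $p=2$ and $M(t)=a+bt$, and it degenerates when the tension at rest $a$ is zero. For existence results with degenerate terms we refer to \cite{CP,AFP,IM}, and to \cite{GRSS} for a recent account. For the comparison of minimizers with the fractional $p$-Laplacian, see \cite{IMS}.

As in \cite{BN,BIU,IM}, our positive results come from estimates for minimizers of $J$ on small sets. These solve a local equation whose right hand side carries the large factor $1/M(\n u_W^p)$, and uniform $\Cont^1$ bounds for solutions of such equations can fail \cite[Proposition 6.1]{IM}. Condition \eqref{eq_old} serves to keep the right hand side bounded. We let it be unbounded, and we estimate the gradient directly, without compactness in $\Cont^{1,\alpha}$.

In the autonomous case we bound the gradient in terms of $F$ instead of $f$. Such bounds go back to Modica \cite{Mo} and to \cite{CGS}, and we obtain ours by the two-point method of Andrews and Xiong \cite{AX}. The main work is then to control $F$ on the range of a minimizer. We do this by a monotonicity formula on its superlevel sets, combined with Talenti's use of the isoperimetric inequality \cite{Ta}. We also use Stampacchia's truncation method \cite{St}.

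\medskip
The counterexamples come first, in Section \ref{sec_no}. Sections \ref{sec_yes} and \ref{sec_aut} contain the positive results. In Section \ref{sec_app} we treat minimizers other than the origin and deduce the table above. Section \ref{sec_rem} discusses the structural hypothesis of Theorem \ref{th_aut}. Three estimates for the $p$-Laplacian are proved in the Appendix.

\subsection{Notation and standing assumptions}

We always assume:
\begin{itemize}
\item[$(H_M)$] $M:(0,\infty)\to[0,\infty)$ is continuous, and integrable near $0$;
\item[$(H_f)$] $f$ is a Carath\'eodory function and $f(x,v)\sgn v\le C_0(1+|v|^{p^*-1})$.
\end{itemize}
Then $J:W\to(-\infty,\infty]$ is well defined and $J(0)=0$. For $Y=\Cont^1(\overline\Omega)$, $L^\infty(\Omega)$ or $W$, we call $u_0\in W$ a \emph{$Y$-minimizer} if $J(u_0+\varphi)\ge J(u_0)$ for all $\varphi\in W\cap Y$ with $\n\varphi_Y$ small. Every $L^\infty$-minimizer is a $\Cont^1$-minimizer.

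We write $p'=p/(p-1)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, $T_tu=\max\{-t,\min\{u,t\}\}$ and
\[
X_\delta=\{u\in W:\ |\nabla u|\le\delta\text{ a.e.}\}.
\]
If $J\ge0$ on some $X_\delta$, then the origin is a $\Cont^1$-minimizer. Balls $B_\rho$ are centered at $0$. After a translation we fix $R>0$ with $\overline{B_{4R}}\subset\Omega$, and we let $S$ be the area of $\partial B_R$. We also fix a nondecreasing $\Theta\in\Cont^1(\R)$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. The positive constants $c,C$ may change at each occurrence.

For $1\le q\le\ell<p^*$ we will consider the condition
\begin{itemize}
\item[$(Q_{q,\ell})$] $|f(x,v)|\le D|v|^{q-1}$ and $f(x,v)\sgn v\le D|v|^{\ell-1}$, for some $D$, all $x$ and all small $|v|$,
\end{itemize}
and the exponents
\begin{equation}\label{eq_rc}
r_0=p+\frac{q(p^*-p)}{p^*-\ell+q},\qquad r_c=\max\{\ell,r_0\},\qquad r_1=p+\frac{p\ell}N .
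\end{equation}
Since $p^*-p=pp^*/N$, we have $p<r_c\le r_1<p^*$, and $r_c=r_0=r_1$ when $q=\ell$. Condition \eqref{eq_new} is the inequality $r<r_c$.

We use the following known facts.
\begin{itemize}
\item[(R1)] If $v\in W$ and $\n v_\infty+\n{\Delta_pv}_\infty\le\Lambda$, then $\n v_{\Cont^{1,\alpha}(\overline\Omega)}\le C$, where $\alpha>0$ and $C$ depend only on $\Lambda,p,\Omega$ \cite{Li}.
\item[(R2)] If $|v|\le1$ and $|\Delta_pv|\le1$ in $B_1$, then $|\nabla v(0)|\le C(N,p)$ \cite{DB,To}.
\item[(R3)] If $v\ge0$ and $-\Delta_pv\ge0$ in $B_4$, then $(\int_{B_1}v^\eps)^{1/\eps}\le C\inf_{B_1}v$, where $\eps>0$ and $C$ depend only on $N,p$ \cite{Tr}.
\end{itemize}

\section{When minimality does not pass to the Sobolev norm}\label{sec_no}

Here we construct nonlinearities for which the origin is a minimizer only in the finer topologies. All of them satisfy $|f(x,v)|\le C(1+|v|^{p^*-1})$.

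\begin{theorem}\label{th_no}
Let $M$ be nondecreasing. In each of the following cases there is an $f$ of the stated type for which the origin is a $\Cont^1$-minimizer and not a $W$-minimizer.
\begin{itemize}
\item[(a)] $\liminf_{s\to0}M(s^p)/s^{p^*-p}<\infty$, and $f(v)=\lambda|v|^{\varpi-2}v-|v|^{q-2}v$ with any given $1<q<\varpi\le p^*$ and $\lambda$ large. Here the origin is even an $L^\infty$-minimizer.
\item[(b)] $\liminf_{t\to0}M(t)/t^{1/N}=0$, and $f\in\Cont(\overline\Omega\times\R)$.
\item[(c)] $\liminf_{t\to0}M(t)/t=0$, and $f\in\Cont(\R)$ is independent of $x$.
\item[(d)] $1\le q\le\ell<p^*$, $\liminf_{s\to0}M(s^p)/s^{r_c-p}<\infty$, and $f$ satisfies $(Q_{q,\ell})$. If $q>1$, then $f\in\Cont(\overline\Omega\times\R)$.
\end{itemize}
\end{theorem}

Parts (c) and (d) are obtained by stacking nonlinearities that act on disjoint ranges of values. Given $g(x,t)$, let $G$ be its primitive in $t$ with $G(x,0)=0$, and let $J_g$ be the functional \eqref{eq_J} with $g$ in place of $f$.

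\begin{lemma}\label{lm_stack}
Let $M$ be nondecreasing and $\delta>0$. Let $g_n\in\Cont(\overline\Omega\times\R)$ be uniformly bounded, with $g_n(x,t)=0$ for $t\notin(0,h_n)$, where $h_n\to0$. Suppose that $J_{g_n}\ge0$ on $X_\delta$, and that $J_{g_n}(w_n)<0$ for a sequence $w_n\to0$ in $W$. Then, after passing to a subsequence, the function
\[
f(x,v)=\sum_ng_n(x,v-b_n),\qquad b_n=\sum_{j>n}h_j,
\]
is such that $J\ge0$ on $X_\delta$ and the origin is not a $W$-minimizer.
\end{lemma}

\begin{proof}
The function $G_n(x,\cdot)$ is constant on $(-\infty,0]$ and on $[h_n,\infty)$. By density and truncation we may therefore suppose that $w_n$ has compact support in $\Omega$ and $0\le w_n\le h_n$. Take $\psi_n\in\Cont_c^\infty(\Omega)$ with $0\le\psi_n\le1$ and $\psi_n=1$ on this support. Let $\Lambda=\sup_n\n{g_n}_\infty$. There is $\beta_n>0$ such that $\beta_n\n{\psi_n}_W\le\n{w_n}_W$ and
\begin{equation}\label{eq_stack}
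\frac1p\hM(\n{w_n+b\psi_n}_W^p)-\int_\Omega G_n(x,w_n)+\Lambda|\Omega|b<0\qquad\text{for }0\le b\le\beta_n.
\end{equation}
Choose the subsequence so sparse that $b_n\le\beta_n$ for all $n$. Then $U_n=w_n+b_n\psi_n\to0$ in $W$. In the sum $F(x,U_n)=\sum_jG_j(x,U_n-b_j)$, the terms with $j<n$ vanish, the term $j=n$ is $G_n(x,w_n)$, and the rest is at most $\Lambda b_n$ in absolute value. Hence $J(U_n)<0$ by \eqref{eq_stack}.

Now let $u\in X_\delta$ and $u_n=\min\{(u-b_n)^+,h_n\}\in X_\delta$. We have $F(x,u)=\sum G_n(x,u_n)$ and $\sum\n{u_n}_W^p\le\n u_W^p$. The function $\hM$ is convex and vanishes at $0$, so it is superadditive. Thus $J(u)\ge\sum J_{g_n}(u_n)\ge0$.
\end{proof}

The summands of $f$ vanish outside the disjoint intervals $b_n<v<b_n+h_n$. So $f$ is bounded, and it is continuous where $v\ne0$. If the $g_n$ satisfy the inequalities in $(Q_{q,\ell})$ for all $v$ with a common $D$, then so does $f$.

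\begin{proof}[Proof of Theorem \ref{th_no}]
We will often use that $\hM(t)\le tM(t)$.

\medskip\noindent{\bf Part (a).} The origin is an $L^\infty$-minimizer because $F\le0$ near $0$. Fix a nonzero $\phi\in\Cont_c^\infty(B_1)$ and let $u_\rho(x)=\phi(x/\rho)$. Then $\n{u_\rho}_W^{p^*}=c\rho^N$. Along a suitable sequence $\rho\to0$,
\[
J(u_\rho)\le\rho^N\Big(C+\frac1q\n\phi_q^q-\frac\lambda\varpi\n\phi_\varpi^\varpi\Big),
\]
which is negative if $\lambda$ is large.

\medskip\noindent{\bf Part (b).} Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and put
\begin{equation}\label{eq_fdist}
f(x,v)=\omega(v^+)\,\Theta\big(v/d(x)\big).
\end{equation}
If $u\in X_1$, then $u\le d$, so $F(x,u)=0$ and $J(u)\ge0$. Take $\phi\in\Cont_c^\infty(B_2)$ with $\phi=7$ on $B_1$, and a point $x_\rho\in\Omega$ with $d(x_\rho)=2\rho$. The function $u_\rho=\rho\,\phi((\cdot-x_\rho)/\rho)$ has $\n{u_\rho}_W^p=c_\phi\rho^N$. Where $|x-x_\rho|<\rho$ we have $d\le3\rho$, so $F(x,u_\rho)\ge\int_{6\rho}^{7\rho}\omega\ge\rho\,\omega(\rho)$. Since $F\ge0$,
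\begin{equation}\label{eq_Jdist}
J(u_\rho)\le\rho^N\big(c_\phi M(c_\phi\rho^N)-|B_1|\rho\,\omega(\rho)\big).
\end{equation}
By assumption $M(c_\phi\rho^N)/\rho\to0$ along a sequence $\rho\to0$. So there is a bounded $\omega$ with $\omega(0)=0$ for which \eqref{eq_Jdist} is negative along this sequence. The corresponding $f$ extends continuously to $\overline\Omega\times\R$.

\medskip\noindent{\bf Part (c).} Choose positive $t_n,\eps_n\to0$ with $M(t_n)\le\eps_n^2t_n$. By the isoperimetric inequality there is $c_0>0$ such that every measurable $A\subset\Omega$ has perimeter at least $c_0|A|$ in $\R^N$. Fix $\beta\in\Cont_c^1(0,1)$ with $\beta\ge0$ and $\int\beta=1$. Set
\[
\sigma=\frac{2S}{c_0|B_{R/2}|},\qquad h=\frac{t_n}{2S\sigma^{p-1}},\qquad
G_n(t)=\eps_nh\big[c_0h\,\Theta(t/h)-\beta(t/h)\big].
\]
Then $g_n=G_n'$ vanishes outside $(0,2h)$, and $|g_n|\le C\eps_n$. For $w\in X_1$ the coarea formula gives
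\[
\int_\Omega\beta(w/h)\ge\int_\Omega\beta(w/h)|\nabla w|\ge c_0h\,|\{w>h\}|\ge c_0h\int_\Omega\Theta(w/h).
\]
Hence $J_{g_n}\ge0$ on $X_1$.

The function $w_n=\min\{2h,\sigma(R-|x|)^+\}$ satisfies $\n{w_n}_W^p\le t_n$. For large $n$,
\[
\int_\Omega G_n(w_n)\ge\eps_nh\big(c_0h|B_{R/2}|-Sh/\sigma\big)=c\,\eps_nt_n^2 .
\]
So $J_{g_n}(w_n)\le(\eps_n^2-c\eps_n)t_n^2<0$, and Lemma \ref{lm_stack} applies. The resulting $f$ is continuous at $0$ because $\eps_n\to0$.

\medskip\noindent{\bf Part (d).} If $\liminf_{t\to0}M(t)/t^{\ell/N}<\infty$, we use \eqref{eq_fdist} and \eqref{eq_Jdist} with $\omega(v)=\lambda v^{\ell-1}$ and $\lambda$ large. So we may assume that $M(s^p)/s^{r_1-p}\to\infty$ as $s\to0$. Then $q<\ell$, $M>0$ and $\hM(s^p)/s^{r_1}\to\infty$. We will let $G$ be positive on an annulus, and negative on a much smaller ball at its center. The small ball forces any free minimizer to be steep.

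\smallskip\noindent\emph{Step 1: the scales.} There are arbitrarily small $\bar s$ with $\hM(\bar s^p)\le C\bar s^{r_c}$. Let $s$ minimize $\hM(\sigma^p)/\sigma^{r_1}$ over $0<\sigma\le\bar s$. The derivative of this quotient at $s$ is nonpositive, and $r_c\le r_1$. Therefore
\begin{equation}\label{eq_peak}
\hM(s^p)\le Cs^{r_c},\qquad M(s^p)\le Cs^{r_c-p},\qquad
\hM(\sigma^p)\ge(\sigma/s)^{r_1}\hM(s^p)\quad(0<\sigma\le s).
\end{equation}
Let $\mathcal A=\{2\le|x|\le3\}$, and fix $\phi\in\Cont_c^\infty(\{1<|x|<4\})$ with $\phi=1$ on $\mathcal A$. Put $\alpha=\max\{0,1-(\ell-q)/p\}<1$. Define $\mu$, $\rho$ and $w_0$ by
\[
\rho=R\mu^\alpha,\qquad w_0(x)=2\mu\,\phi(x/\rho),\qquad \n{w_0}_W=s.
\]
Thus $s=c\mu\rho^{N/p^*}$, and both $\mu$ and $\mu/\rho$ tend to $0$ with $s$. If $\ell\ge p+q$, then $r_c=\ell$ and $s=c\mu$. If $\ell<p+q$, then $r_c=r_0$, $s^{r_0-p}=c\mu^q$ and $\rho^p=c\mu^{p+q-\ell}$. In both cases \eqref{eq_peak} yields
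\begin{equation}\label{eq_scales}
\hM(s^p)\le C\mu^\ell\rho^N,\qquad M(s^p)\le C\mu^q .
\end{equation}

\smallskip\noindent\emph{Step 2: the nonlinearity.} Fix smooth, nonnegative, nonzero functions $a$ and $b$, supported in $\mathcal A$ and in $B_1$ respectively. Let $\Gamma(t)=\int_0^t(\tau^+)^q(3-\tau)^+d\tau$ and
\[
\cR(w)=\int_\Omega a(x/\rho)\,\Theta(w/\mu),\qquad \cP(w)=\mu^q\int_\Omega b(x/\mu)\,\Gamma(w/\mu).
\]
The number $\delta>0$ will be fixed in Step 4, and no constant below depends on $\delta$ or $s$. We take $s$ so small that $\mu<\rho\le R$ and $w_0\in X_\delta$. Define
\[
\lambda=\inf\Big\{\frac{\frac1p\hM(\n w_W^p)+\cP(w)}{\cR(w)}:\ w\in X_\delta,\ \cR(w)>0\Big\}
\]
and $G(x,t)=\lambda a(x/\rho)\Theta(t/\mu)-\mu^qb(x/\mu)\Gamma(t/\mu)$, $g=\partial_tG$. By construction $J_g\ge0$ on $X_\delta$. We have $\cP(w_0)=0$ and $\cR(w_0)=\max_W\cR=c\rho^N$, so
\begin{equation}\label{eq_lambda}
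\lambda\cR(w_0)\le\tfrac1p\hM(s^p),\qquad\lambda\le C\mu^\ell .
\end{equation}
Hence $g$ vanishes for $t\notin(0,3\mu)$, and $g\le Ct^{\ell-1}$, $|g|\le Ct^{q-1}$ for $t>0$. Also, $J_g(u)\le0$ implies $\n u_W\le s$.

\smallskip\noindent\emph{Step 3: an extremal function.} A minimizing sequence for $\lambda$ has a subsequence converging uniformly, and weakly in $W$, to some $w\in X_\delta$. We have $\max w\ge\mu$, and $J_g(w)=0$ by lower semicontinuity. Replacing $w$ by $\min\{w^+,2\mu\}$ does not increase $J_g$, so we assume $0\le w\le2\mu$.

Let $\tau=\rho^{-N}|\{w>\mu\}\cap\rho\mathcal A|$. By \eqref{eq_peak} and \eqref{eq_lambda},
\[
0<\Big(\frac{\n w_W}s\Big)^{r_1}\le\frac{\hM(\n w_W^p)}{\hM(s^p)}\le\frac{\cR(w)}{\cR(w_0)}\le C\tau .
\]
The Sobolev inequality gives $\tau^{1/p^*}\le C\n w_W/s$. Since $r_1<p^*$, it follows that $\tau\ge c$.

\smallskip\noindent\emph{Step 4: $J_g$ takes negative values.} Suppose not. Then $w$ minimizes $J_g$ on $W$, so
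\begin{equation}\label{eq_w}
-M(\n w_W^p)\Delta_pw=g(x,w).
\end{equation}
In particular $-\Delta_pw\ge0$ outside $\overline{B_\mu}$. Since $\tau\ge c$, applying (R3) along a chain of balls of radius comparable to $\rho$ gives $w\ge c\mu$ on $\rho\mathcal A$. In the annulus $\mu<|x|<2\rho$ we compare $w$ with the $p$-harmonic function $c\mu\big(1-(\mu/|x|)^{(N-p)/(p-1)}\big)$. This gives $w\ge c_1\mu$ on $\partial B_{2\mu}$. If $\delta\le c_1/4$, then $c_1\mu/2\le w\le2\mu$ in $B_{2\mu}$, so $\Gamma'(w/\mu)\ge c$ there. We test \eqref{eq_w} with $b(x/\mu)$ and use \eqref{eq_scales}:
\[
c\mu^{q-1+N}\le CM(s^p)\,\delta^{p-1}\mu^{N-1}\le C\delta^{p-1}\mu^{q-1+N}.
\]
This is false for a small $\delta$ independent of $s$.

We now apply Lemma \ref{lm_stack} along a sequence $s\to0$. The resulting $f$ satisfies $(Q_{q,\ell})$, so it is continuous if $q>1$. If $q=1$, each $x\ne0$ lies in only finitely many of the balls $B_\mu$. Then $f(x,v)=O(|v|^{\ell-1})$ as $v\to0$, and $f$ is a Carath\'eodory function.
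\end{proof}

\section{When minimality passes to the Sobolev norm}\label{sec_yes}

We now prove the converses of parts (a), (b) and (d) of Theorem \ref{th_no}. In this section $M$ need not be monotone.

\begin{theorem}\label{th_Linf}
Assume
\begin{itemize}
\item[$(Q_M)$] $M(s^p)/s^{p^*-p}\to\infty$ as $s\to0$.
\end{itemize}
For every $k>0$ there is $\eta>0$ such that, whenever $\n u_W\le\eta$, one has $J(T_tu)\le J(u)$ for some $t\in[k,2k]$. In particular, if the origin is an $L^\infty$-minimizer, then it is a $W$-minimizer.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 3.1]{IM}, this allows critical growth, imposes no decay on $f$ at $v=0$, and covers terms such as $M(s^p)=s^{p^*-p}|\log s|$.
\end{remark}

For $u\in W$ and $t\ge0$ we write
\[
V(t)=|\{|u|>t\}|,\qquad y(t)=\int_\Omega(|u|-t)^+,\qquad E(t)=\int_{\{|u|>t\}}|\nabla u|^p .
\]
The function $y$ is Lipschitz, with $y'=-V$ a.e. The H\"older and Sobolev inequalities give
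\begin{equation}\label{eq_yEV}
y\le CE^{1/p}V^{1-1/p^*}.
\end{equation}
We need Stampacchia's lemma in the following form.

\begin{lemma}\label{lm_St}
Let $u\in W$ and $k,L>0$. If $\n u_\infty>2k$ and $E\le Ly$ on $[k,2k]$, then
\[
k^{p^*-1}\le CL\big(k^{p^*}V(k)\big)^{p/N}\le CL\n u_W^{p^*-p},
\]
with constants depending only on $N$ and $p$.
\end{lemma}

\begin{proof}
By \eqref{eq_yEV}, $0<y\le\Lambda V^{1+\nu}$ on $[k,2k]$, where $\nu=p'/N$ and $\Lambda=CL^{1/(p-1)}$. Hence $-(y^{\nu/(1+\nu)})'\ge c\Lambda^{-1/(1+\nu)}$ there. Integration gives
\[
ck\le\Lambda^{1/(1+\nu)}y(k)^{\nu/(1+\nu)}\le\Lambda V(k)^\nu .
\]
Raising this to the power $p-1$ gives the first inequality. The second follows from the Sobolev inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_Linf}]
Given a large $\Lambda$, choose $\eta$ such that $M(s^p)\ge\Lambda s^{p^*-p}$ for $s\le\eta$. Suppose that $s=\n u_W\le\eta$ and that $J(T_tu)>J(u)$ for all $t\in[k,2k]$. Then $J(u)$ is finite and $\n u_\infty>2k$. For these $t$,
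\[
\frac1p\big[\hM(s^p)-\hM(s^p-E(t))\big]\ge\frac\Lambda{p^*}\big[s^{p^*}-(s^p-E(t))^{p^*/p}\big]\ge\frac\Lambda{p^*}s^{p^*-p}E(t).
\]
By $(H_f)$ we have $F(x,u)-F(x,T_tu)\le C_k(z+z^{p^*})$, where $z=(|u|-t)^+$. Moreover $\int z^{p^*}\le CE(t)^{p^*/p}\le Cs^{p^*-p}E(t)$. So $J(T_tu)>J(u)$ implies
\[
\Lambda s^{p^*-p}E(t)\le C_k\,y(t)+C_k\,s^{p^*-p}E(t),
\]
with $C_k$ independent of $u$ and $\Lambda$. If $\Lambda\ge2C_k$, Lemma \ref{lm_St} applies with $L=2C_ks^{p-p^*}/\Lambda$. It gives $k^{p^*-1}\le CC_k/\Lambda$, which is false for large $\Lambda$.
\end{proof}

We turn to minimizers in $\Cont^1$.

\begin{theorem}\label{th_C1}
Assume one of the following:
\begin{itemize}
\item[(i)] $f$ satisfies $(Q_{q,\ell})$ with $1\le q\le\ell<p^*$, and $M(s^p)/s^{r_c-p}\to\infty$ as $s\to0$;
\item[(ii)] $f\in\Cont(\overline\Omega\times\R)$, $M$ is bounded near $0$, and $\liminf_{t\to0}M(t)/t^{1/N}>0$.
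\end{itemize}
If the origin is a $\Cont^1$-minimizer, then it is a $W$-minimizer.
\end{theorem}

\begin{remark}\label{rem_f0}
Suppose that $f\in\Cont(\overline\Omega\times\R)$, $M$ is bounded near $0$, and the origin is a $\Cont^1$-minimizer. Then $f(\cdot,0)=0$, because $J(t\varphi)/t\to-\int f(x,0)\varphi$ as $t\to0$ for every $\varphi\in\Cont_c^\infty(\Omega)$.
\end{remark}

The next lemma will also be used in Section \ref{sec_aut}.

\begin{lemma}\label{lm_vk}
Assume $(Q_M)$, let $f$ be bounded for small $|v|$, and suppose that the origin is not a $W$-minimizer. Then for small $k>0$ the functional $J$ has a minimizer $v=v_k$ on $\{u\in W:|u|\le k\}$. It satisfies $J(v_k)<0$, and $\n{v_k}_W\to0$ as $k\to0$. Moreover $v\in\Cont^1(\overline\Omega)$ and, with $\gamma=1/M(\n v_W^p)$,
\begin{equation}\label{eq_vk}
-\Delta_pv=\gamma\chi f(x,v),\qquad\text{where }0\le\chi\le1\text{ and }\chi=1\text{ on }\{|v|<k\}.
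\end{equation}
\end{lemma}

\begin{proof}
The infimum is negative by Theorem \ref{th_Linf}. If $|u|\le k$ and $J(u)<0$, then $\hM(\n u_W^p)\le Ck$. As $\hM$ is nondecreasing and positive on $(0,\infty)$, the norms of all such $u$ tend to $0$ uniformly as $k\to0$. A minimizer $v\ne0$ therefore exists by weak lower semicontinuity. It satisfies
\[
\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla(u-v)\ge\gamma\int_\Omega f(x,v)(u-v)\qquad\text{for all $u\in W$ with }|u|\le k.
\]
Lemma \ref{lm_LS} with $u_0=0$ gives \eqref{eq_vk}, and (R1) gives the regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_C1}]
Suppose first that (i) holds with $r_c=\ell$. Then $\hM(s^p)/s^\ell\to\infty$ and $F(x,v)\le C(|v|^\ell+|v|^{p^*})$, so the conclusion follows from the Sobolev inequality.

In the other cases $r_c=r_0$, where under (ii) we take $q=\ell=1$. Note that $(Q_M)$ holds. Suppose that the origin is not a $W$-minimizer, and let $v=v_k$ be as in Lemma \ref{lm_vk}. Put $s=\n v_W$ and $\mu=\n v_\infty\le k$. Let $D_k$ be the best constant in $(Q_{q,\ell})$ on the range $[-k,k]$.

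Testing \eqref{eq_vk} with $v-T_tv$ gives $E(t)\le\gamma D_k\mu^{\ell-1}y(t)$. Lemma \ref{lm_St} at the level $\mu/3$ then yields
\[
\mu^{p^*-\ell}\le C\gamma D_ks^{p^*-p}.
\]
Since $|\Delta_pv|\le\gamma D_k\mu^{q-1}$, Lemma \ref{lm_interp} gives
\[
\n{\nabla v}_\infty^p\le C\gamma D_k\mu^q+C\mu^p\le C\big(\gamma D_ks^{r_0-p}\big)^{\frac{p^*-\ell+q}{p^*-\ell}}+Ck^p .
\]
Under (i), $D_k$ is bounded and $\gamma s^{r_0-p}\to0$. Under (ii), $\gamma s^{r_0-p}=\gamma s^{p/N}$ is bounded, and $D_k\to0$ by Remark \ref{rem_f0}. In both cases $v_k\to0$ in $\Cont^1(\overline\Omega)$ while $J(v_k)<0$, a contradiction.
\end{proof}

\section{Autonomous nonlinearities}\label{sec_aut}

When $f$ does not depend on $x$, a stronger degeneracy is allowed. We use a structural hypothesis that is common for degenerate Kirchhoff problems (see \cite{CP,AFP}):
\begin{itemize}
\item[$(R_M)$] $M$ is nondecreasing, and there are $t_0>0$ and $\theta\in[1,p^*/p)$ such that $tM(t)\le\theta\hM(t)$ for $0<t\le t_0$.
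\end{itemize}
For the model \eqref{eq_model} it means $p\le r<p^*$.

\begin{theorem}\label{th_aut}
Assume $(R_M)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\liminf_{t\to0}M(t)/t>0$;
\item[(ii)] for every $f\in\Cont(\R)$ satisfying $(H_f)$, if the origin is a $\Cont^1$-minimizer, then it is a $W$-minimizer.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th_no}(c), (ii) implies (i). Assume (i). Since $\hM(t)/t^\theta$ is nonincreasing on $(0,t_0]$,
\begin{equation}\label{eq_Mprop}
\hM(t)\ge c\max\{t^\theta,t^2\},\qquad\hM(\tau t)\le\tau^\theta\hM(t)\qquad(\tau\ge1,\ \tau t\le t_0).
\end{equation}
In particular $M(t)\ge ct^{\theta-1}$, so $(Q_M)$ holds.

Suppose that the origin is a $\Cont^1$-minimizer and not a $W$-minimizer. Let $v=v_k$ be as in Lemma \ref{lm_vk}, and put
\[
T=\n v_W^p,\qquad\gamma=\frac1{M(T)},\qquad\eps=\max_{[-k,k]}|f|.
\]
As $k\to0$ we have $T\to0$, and $\eps\to0$ by Remark \ref{rem_f0}. By (i), $\gamma T$ is bounded. No constant below depends on $k$. We will prove that
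\begin{equation}\label{eq_goal}
\gamma\max_{v(\overline\Omega)}|F|\to0\qquad\text{as }k\to0.
\end{equation}
This is enough. Indeed $|v|<k$ wherever $\nabla v\ne0$, so $-\Delta_pv=\gamma f(v)$ there. Lemma \ref{lm_Modica} and \eqref{eq_goal} then give $v_k\to0$ in $\Cont^1(\overline\Omega)$, which is incompatible with $J(v_k)<0$.

We may replace $v$ by $-v$ and $f(t)$ by $-f(-t)$. So it suffices to estimate $F$ on $[0,\mu]$, where $\mu=\max v>0$. With $F^-=\max\{-F,0\}$, set
\[
A=\max_{[0,\mu]}F,\qquad H=\max_{[0,\mu]}F^-,\qquad m=\frac{\hM(T)}{pT},\qquad K=\frac A{mT}=\frac{pA}{\hM(T)} .
\]

\medskip\noindent{\bf Step 1: a monotonicity formula.} Let $\sigma_0=|\{v>0\}|$. For $0<\sigma\le\sigma_0$ define
\[
v^*(\sigma)=\inf\{t\ge0:|\{v>t\}|\le\sigma\},\qquad\cE(\sigma)=\int_{\{v>v^*(\sigma)\}}|\nabla v|^p .
\]
Thus $v^*(0^+)=\mu$, $v^*(\sigma_0)=0$ and $\cE(0^+)=0$. For $\sigma_1<\sigma_2$, the set $Z=\{v^*(\sigma_2)<v<v^*(\sigma_1)\}$ has measure at most $\sigma_2-\sigma_1$. Since $\nabla v=0$ a.e.\ on each level set, $\cE(\sigma_2)-\cE(\sigma_1)=\int_Z|\nabla v|^p$. So $\cE$ is Lipschitz. The isoperimetric inequality, the coarea formula and H\"older's inequality give
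\[
c\,\sigma_1^{1-1/N}\big(v^*(\sigma_1)-v^*(\sigma_2)\big)\le\int_Z|\nabla v|\le\big(\cE(\sigma_2)-\cE(\sigma_1)\big)^{1/p}(\sigma_2-\sigma_1)^{1/p'}.
\]
Hence $v^*$ is locally Lipschitz and
\begin{equation}\label{eq_Tal}
0\le-(v^*)'(\sigma)\le C\sigma^{1/N-1}\cE'(\sigma)^{1/p}\qquad\text{a.e.}
\end{equation}

Now let $t=v^*(\sigma)$. We have $J(v)\le J(\min\{v,t\})$, and $\hM(T-\cE)\le(1-\cE/T)\hM(T)$ by convexity. Therefore
\[
m\,\cE(\sigma)\le\int_{\{v>t\}}\big(F(v)-F(t)\big)=\int_0^\sigma F(v^*)-\sigma F(v^*(\sigma)).
\]
Thus the locally Lipschitz function
\[
P(\sigma)=\frac1\sigma\Big(\int_0^\sigma F(v^*)-m\,\cE(\sigma)\Big)
\]
satisfies $F(v^*)\le P\le A$. Differentiating $\sigma P$, we find
\[
-\sigma P'=m\,\cE'+P-F(v^*)\ge0 .
\]
So $P$ is nonincreasing, and $P\ge P(\sigma_0)\ge F(0)=0$. It follows that $P-F(v^*)\ge F^-(v^*)$. Dividing by $\sigma$ and integrating, we obtain
\begin{equation}\label{eq_mono}
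\int_0^{\sigma_0}\big(m\,\cE'+F^-(v^*)\big)\frac{d\sigma}\sigma\le A .
\end{equation}
In particular $A>0$.

\medskip\noindent{\bf Step 2: a weighted length of the range.} Put
\[
\omega(t)=1+\frac{F^-(t)}A,\qquad L=\int_0^\mu\omega(t)^{1/p'}dt .
\]
Since $\theta<p^*/p$, we can fix $a$ with $1-p/N<a<1/\theta$. Define $b$ by $a/p+b/p'=1-1/N$. Then $0<a<1$ and $b<1$. We substitute $t=v^*(\sigma)$, and use \eqref{eq_Tal} and H\"older's inequality:
\[
L\le C\Big(\int_0^{\sigma_0}\cE'\sigma^{-a}d\sigma\Big)^{1/p}\Big(\int_0^{\sigma_0}\omega(v^*)\,\sigma^{-b}d\sigma\Big)^{1/p'}.
\]
The second integral is at most $|\Omega|^{1-b}\big(1+\frac1{1-b}\big)$ by \eqref{eq_mono}. The first is at most
\[
\Big(\int_0^{\sigma_0}\cE'\,d\sigma\Big)^{1-a}\Big(\int_0^{\sigma_0}\cE'\frac{d\sigma}\sigma\Big)^a\le T^{1-a}(A/m)^a=TK^a .
\]
Hence
\begin{equation}\label{eq_L}
L^p\le CTK^a .
\end{equation}
On the other hand, $F(0)=0$ and $|F'|\le\eps$ on $[0,\mu]$. So $F^-\ge H/2$ on a subinterval of length $H/(2\eps)$, and $L\ge\frac H{2\eps}\big(\frac H{2A}\big)^{1/p'}$. This gives
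\begin{equation}\label{eq_H}
(H/A)^{2p-1}\le C(\eps L/A)^p .
\end{equation}

\medskip\noindent{\bf Step 3: $K$ stays bounded.} Suppose that $K\to\infty$ along a sequence $k\to0$. By \eqref{eq_Mprop}, $TK^a\le CA^aT^{1-a\theta}\to0$, so $L\to0$. For any fixed $C'$, \eqref{eq_L} and \eqref{eq_Mprop} give
\begin{equation}\label{eq_oA}
\hM(C'L^p)\le CK^{a\theta}\hM(T)=CK^{a\theta-1}A=o(A),\qquad\text{and hence}\qquad L^{2p}=o(A).
\end{equation}

We construct a function with small gradient and negative energy. Take $\bar\mu\in(0,\mu]$ with $F(\bar\mu)=A$. Fix $\eta\in(0,R/2)$ with $2S\eta\le|B_{R/2}|$, and let
\[
\psi(t)=\frac\eta L\int_0^t\omega^{-1/p}\quad(0\le t\le\bar\mu),\qquad w(x)=\psi^{-1}\big(\min\{(R-|x|)^+,\psi(\bar\mu)\}\big).
\]
As $\omega\ge1$, we have $\psi(\bar\mu)\le\eta$. So $w=\bar\mu$ on $B_{R/2}$, and $w=0$ outside $B_R$. In the shell $\{0<w<\bar\mu\}$ we have $|\nabla w|=1/\psi'(w)$. Polar coordinates give
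\[
\n w_W^p\le S\int_0^{\bar\mu}(\psi')^{1-p}\le S\eta^{1-p}L^p,\qquad
\int_\Omega F^-(w)\le S\int_0^{\bar\mu}A\,\omega\,\psi'\le S\eta A .
\]
By \eqref{eq_oA}, $J(w)\le o(A)-\frac12|B_{R/2}|A<0$ for small $k$ in the sequence.

Furthermore $\n{\nabla w}_\infty^p\le\eta^{-p}L^p(1+H/A)$. By \eqref{eq_H} and \eqref{eq_oA},
\[
(L^pH/A)^{2p-1}\le C\big(\eps L^{2p}/A\big)^p\to0 .
\]
Thus $\n{\nabla w}_\infty\to0$. Mollifying $w$, we get functions in $\Cont_c^\infty(\Omega)$ that tend to $0$ in $\Cont^1$ and have negative energy. This is impossible, since the origin is a $\Cont^1$-minimizer.

\medskip\noindent{\bf Step 4: conclusion.} Since $K\le C$ and $\hM(T)\le TM(T)$, we have $\gamma A\le CT\to0$. Also $L^p\le CT$ by \eqref{eq_L}. Then \eqref{eq_H} gives
\[
(\gamma H)^{2p-1}\le C\eps^p\gamma^p(\gamma A)^{p-1}L^p\le C(\eps\,\gamma T)^p\to0 .
\]
This proves \eqref{eq_goal}.
\end{proof}

\section{Application to pure powers}\label{sec_app}

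To cover every minimizer of the model functional, we still have to consider points other than the origin. The problem is nondegenerate there, and the result is of the type proved in \cite{BIU,Fan}. We give a short proof that includes critical growth.

\begin{proposition}\label{prop_nonzero}
Let $|f(x,v)|\le C_0(1+|v|^{p^*-1})$. If $u_0\ne0$ is a $\Cont^1$-minimizer and $M(\n{u_0}_W^p)>0$, then $u_0$ is a $W$-minimizer.
\end{proposition}

\begin{proof}
By density, $u_0$ is a weak solution of \eqref{eq_main}. Testing with $u_0-T_tu_0$ gives $E\le Ck^{p^*-1}y+CE^{p^*/p}$ on $[k,2k]$, for $k\ge1$. For large $k$ the last term can be absorbed. Since $k^{p^*}V(k)\to0$ as $k\to\infty$, Lemma \ref{lm_St} shows that $u_0$ is bounded. By (R1), $u_0\in\Cont^1(\overline\Omega)$.

Now fix $k\in(0,1)$, and let $u=u_0+z$ with $\n z_W$ small. We claim that $J(u_0+T_tz)\le J(u)$ for some $t\in(0,k]$. Let $V,y,E$ refer to $z$. As $\nabla u_0$ is bounded and $c\le M\le C$ near $\n{u_0}_W^p$,
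\[
J(u)-J(u_0+T_tz)\ge cE(t)-CV(t)-CE(t)^{p^*/p}.
\]
If the claim fails, then $y>0$ and $E\le CV$ on $(0,k]$. By \eqref{eq_yEV} we get $y\le CV^{1+1/N}$, so $-(y^{1/(N+1)})'\ge c$. Hence $ck\le\n z_1^{1/(N+1)}$, which is false for small $z$.

Suppose that $u_0$ is not a $W$-minimizer. By the claim, the set $\{u\in W:|u-u_0|\le k\}$ contains functions with $J(u)<J(u_0)$. They satisfy $\hM(\n u_W^p)\le\hM(\n{u_0}_W^p)+Ck$, so $\n u_W\le\n{u_0}_W+o(1)$ as $k\to0$. Therefore, for small $k$, $J$ has a minimizer $v_k$ on this set, and $J(v_k)<J(u_0)$. Weak lower semicontinuity of the norm gives $\n{v_k}_W\to\n{u_0}_W$, so $1/M(\n{v_k}_W^p)$ stays bounded. By Lemma \ref{lm_LS}, $\Delta_pv_k$ is bounded in $L^\infty$. By (R1), $v_k\to u_0$ in $\Cont^1(\overline\Omega)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor_model}
Let $J$ be as in \eqref{eq_model} with $r>0$. Consider Carath\'eodory functions $f$ with $|f(x,v)|\le C(1+|v|^{p^*-1})$ for some $C$. Every $L^\infty$-minimizer is a $W$-minimizer, for all such $f$, if and only if $r<p^*$. Every $\Cont^1$-minimizer is a $W$-minimizer
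\begin{enumerate}
\item for all such $f$ if and only if $r<p+p/N$;
\item for all such $f\in\Cont(\overline\Omega\times\R)$ if and only if $r\le p+p/N$;
\item for all such $f$ satisfying $(Q_{q,\ell})$ if and only if \eqref{eq_new} holds;
\item for all such $f\in\Cont(\R)$ if and only if $r\le2p$ and $r<p^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Whenever one of the conditions fails we have $r>p$, so $M$ is increasing and Theorem \ref{th_no} gives a counterexample. For sufficiency, Proposition \ref{prop_nonzero} leaves only the origin. The $L^\infty$ statement is Theorem \ref{th_Linf}. Items 1 and 3 follow from Theorem \ref{th_C1}(i), item 1 being the case $q=\ell=1$. The endpoint in item 2 is Theorem \ref{th_C1}(ii). Item 4 follows from Theorem \ref{th_aut} if $r\ge p$, and from item 1 if $r<p$.
\end{proof}

\begin{remark}
Take $p=2$, $N=3$ and $M(t)=t$, so that $r=4=2p<p^*=6$. The Brezis--Nirenberg theorem holds for every continuous $f(v)$ of at most quintic growth. For nonlinearities that depend on $x$ and satisfy $|f(x,v)|\le D|v|^{q-1}$ near $v=0$, it holds exactly when $q>3$. Condition \eqref{eq_old} with $\ell=q$ requires $q>7/2$.
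\end{remark}

\section{A remark about the hypothesis \texorpdfstring{$(R_M)$}{(R)}}\label{sec_rem}

In view of Corollary \ref{cor_model}, one might expect that $(Q_M)$ and $\liminf_{t\to0}M(t)/t>0$ suffice in Theorem \ref{th_aut} for every nondecreasing $M$. The next example shows that they do not. We do not have a characterization in the autonomous case for irregular terms like this one.

\begin{proposition}
There are a nondecreasing $M$ and a bounded $f\in\Cont(\R)$ such that $(Q_M)$ holds, $M(t)/t\to\infty$ as $t\to0$, and the origin is a $\Cont^1$-minimizer but not a $W$-minimizer.
\end{proposition}

\begin{proof}
Fix $\kappa$ with $p/N<\kappa<\min\{1,p/(N-p)\}$. Choose $\tau_1=1$ and $0<\tau_{n+1}\le\tau_n/4$ so that $\tau_n^{\kappa-p/N}=o(\tau_{n-1}^\kappa)$. Let $M=\tau_n^\kappa$ on $[2\tau_{n+1},\tau_n]$, let $M=1$ on $[1,\infty)$, and interpolate linearly elsewhere. Then $M(t)\ge(t/2)^\kappa$ for $t\le1$, which gives both growth properties.

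Take $\phi\in\Cont_c^\infty(B_2)$ with $\phi=2$ on $B_1$. Let $w_n=h\,\phi(x/h)$, where $h=c\,\tau_n^{1/N}$ is chosen so that $\n{w_n}_W^p=\tau_n$. Put $G_n(t)=\Lambda\tau_n^\kappa\,\Theta(t/h)$ and $g_n=G_n'$. Then $\n{g_n}_\infty\to0$. For a large fixed $\Lambda$,
\[
J_{g_n}(w_n)\le\tau_n^{1+\kappa}-\Lambda\tau_n^\kappa|B_1|h^N<0 .
\]

Now let $w\in X_\delta$. If $w\le h$, then $J_{g_n}(w)\ge0$. Otherwise $w>h/2$ on a ball of radius $h/(2\delta)$. By the Sobolev inequality, $\n w_W^p\ge c\,\delta^{p-N}h^N\ge4\tau_n$ for a small fixed $\delta$. Using $\hM(t)\ge\frac t2M(\frac t2)$ and the Poincar\'e inequality, we get for large $n$
\[
J_{g_n}(w)\ge\big(c\,\tau_{n-1}^\kappa h^p-\Lambda\tau_n^\kappa\big)\,|\{w>h\}|\ge0 .
\]
Lemma \ref{lm_stack} completes the proof.
\end{proof}

\section{Appendix}

We prove here the three estimates used above. The first is a form of the classical Lewy--Stampacchia inequality.

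\begin{lemma}\label{lm_LS}
Let $u_0\in W$ with $-\Delta_pu_0=g_0\in L^\infty$. Let $g\in L^\infty$, $k>0$ and $\mathcal K=\{u\in W:|u-u_0|\le k\}$. Suppose that $v\in\mathcal K$ and
\[
\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla(u-v)\ge\int_\Omega g\,(u-v)\qquad\text{for all }u\in\mathcal K.
\]
Then $-\Delta_pv=\chi g+(1-\chi)g_0$, where $0\le\chi\le1$ and $\chi=1$ on $\{|v-u_0|<k\}$.
\end{lemma}

\begin{proof}
Let $z=v-u_0$ and $\Xi=|\nabla v|^{p-2}\nabla v-|\nabla u_0|^{p-2}\nabla u_0$. Then $\Xi\cdot\nabla z\ge0$, and $\Xi=0$ a.e.\ on $\{|z|=k\}$. Let $0\le\varphi\in\Cont_c^\infty(\Omega)$ and $\zeta_j(t)=\min\{1,j(k-t)\}$. For small $\eps>0$ we have $v+\eps\varphi\zeta_j(z)\in\mathcal K$. Since $\zeta_j'\le0$,
\[
\int_\Omega\zeta_j(z)\,\Xi\cdot\nabla\varphi\ge\int_\Omega\Xi\cdot\nabla\big(\varphi\zeta_j(z)\big)\ge\int_\Omega(g-g_0)\,\varphi\,\zeta_j(z).
\]
Letting $j\to\infty$ gives $-\dv\Xi\ge(g-g_0)\mathbf 1_{\{z<k\}}$. Symmetrically, $-\dv\Xi\le(g-g_0)\mathbf 1_{\{z>-k\}}$. As $-\dv\Xi=-\Delta_pv-g_0$, the claim follows.
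\end{proof}

The second is an interpolation inequality.

\begin{lemma}\label{lm_interp}
Let $\mu,\Lambda>0$. If $v\in W$, $|v|\le\mu$ and $|\Delta_pv|\le\Lambda$, then
\[
\n{\nabla v}_\infty^p\le C(p,\Omega)\,(\mu\Lambda+\mu^p).
\]
\end{lemma}

\begin{proof}
Choose $R_0$ so small that $d$ is smooth in $\{d<R_0\}$, with $|\Delta d|\le(p-1)/(2R_0)$ there. Let $\rho=\min\{R_0,(\mu^{p-1}/\Lambda)^{1/p}\}$ and $\beta=C_1\mu(1-e^{-d/\rho})$. In $\{d<\rho\}$,
\[
-\Delta_p\beta=\Big(\frac{C_1\mu}\rho e^{-d/\rho}\Big)^{p-1}\Big(\frac{p-1}\rho-\Delta d\Big)\ge\frac{\mu^{p-1}}{\rho^p}\ge\Lambda
\]
if $C_1=C_1(p)\ge2$ is large. Also $\beta\ge\mu$ where $d=\rho$. By comparison $|v|\le\beta$ in $\{d<\rho\}$, and so $|v|\le C_1\mu d/\rho$ in $\Omega$.

Given $x\in\Omega$, let $\rho'=\min\{d(x),\rho\}$. In the ball of radius $\rho'$ about $x$ we have $|v|\le2C_1\mu\rho'/\rho$. Rescaling (R2) gives
\[
|\nabla v(x)|\le C\big(\mu/\rho+(\Lambda\rho')^{1/(p-1)}\big)\le C\mu/\rho .
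\]
Finally, $(\mu/\rho)^p=\max\{\mu^p/R_0^p,\mu\Lambda\}$.
\end{proof}

The third is a bound of Modica type that needs no convexity of $\Omega$ and only continuity of the nonlinearity. Its proof adapts the two-point argument of \cite{AX}. A related bound, for nonnegative Lipschitz nonlinearities, is in \cite[Lemma 4.1]{DGPV}.

\begin{lemma}\label{lm_Modica}
Let $v\in\Cont^1(\overline\Omega)$ vanish on $\partial\Omega$. Let $I=v(\overline\Omega)$, $g\in\Cont(I)$ and $G(t)=\int_0^tg$. If $-\Delta_pv=g(v)$ weakly in $\Omega\cap\{\nabla v\ne0\}$, then
\[
\n{\nabla v}_\infty^p\le C(p,\Omega)\Big(\max_I|G|+\n v_\infty^p\Big).
\]
\end{lemma}

\begin{proof}
We start with a touching principle. Let $z_1,z_2$ be $\Cont^1$ near a point $x$, with $\Delta_pz_i=g_i$ weakly and $g_i$ continuous. Suppose that $z_1-z_2$ has a local maximum at $x$ and $\nabla z_1(x)\ne0$. Then $g_1(x)\le g_2(x)$. Indeed $\nabla z_1(x)=\nabla z_2(x)$, so near $x$ we have $\dv(\mathsf A\nabla(z_1-z_2))=g_1-g_2$ with a bounded, uniformly elliptic matrix $\mathsf A$. If $g_1(x)>g_2(x)$, the strong maximum principle for weak subsolutions \cite[Theorem 8.19]{GT} makes $z_1-z_2$ constant near $x$. This contradicts $g_1(x)>g_2(x)$.

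Let $\mu=\n v_\infty>0$, let $R_0$ be a radius for the uniform exterior ball condition, and let $\kappa_0=N/R_0$. Put $L_0=C_2(\max_I|G|+\mu^p)^{1/p}$. For $L\ge L_0$ and $\kappa\in\Cont(I)$ with $|\kappa|\le\kappa_0$, consider
\[
(p-1)h'=-h^{1-p}g-\kappa,\qquad h(0)=L .
\]
Then $(h^p)'=-p'(g+\kappa h^{p-1})$. As long as $L/2\le h\le2L$,
\[
|h^p-L^p|\le p'\max_I|G|+p'\kappa_0\mu(2L)^{p-1}\le L^p/2,
\]
provided $C_2=C_2(p,\Omega)$ is large. So the solution exists on all of $I$, and $L/2\le h\le2L$. Let $z(x)=\int_0^{v(x)}dt/h(t)$. In $\{\nabla v\ne0\}$ we have, weakly,
\[
\Delta_pz=-h(v)^{1-p}g(v)-(p-1)h'(v)|\nabla z|^p .
\]
The right hand side is continuous, and it equals $\kappa(v)$ at the points where $|\nabla z|=1$.

First take $\kappa\equiv\kappa_0$ and $L=L_0$. Given $x_1\in\partial\Omega$, let $x_0$ be the center of the exterior ball at $x_1$, and let $\beta(x)=|x-x_0|-R_0\ge0$. A positive maximum of $z-\beta$ would be attained in $\Omega$, at a point where $|\nabla z|=1$. The touching principle would give $\kappa_0\le\Delta_p\beta\le(N-1)/R_0$, which is false. Hence $z(x)\le\beta(x)\le|x-x_1|$, and so $v\le2L_0d$. The same argument applies to $-v$. Thus $|v|\le2L_0d$.

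Next take $\kappa(t)=\kappa_0t/\mu$ and $L=4L_0$, so that now $|z|\le d$. Suppose that $z(x)-z(\bar x)-|x-\bar x|$ has a positive maximum on $\overline\Omega\times\overline\Omega$, at $(x,\bar x)$. Since $|z|\le d$, both points lie in $\Omega$. Moreover $v(x)>v(\bar x)$, and $\nabla z(x)=\nabla z(\bar x)$ is a unit vector. The function $\xi\mapsto z(x+\xi)-z(\bar x+\xi)$ has a local maximum at $\xi=0$. The touching principle gives $\kappa(v(x))\le\kappa(v(\bar x))$, which is impossible because $\kappa$ is strictly increasing. Therefore $|\nabla z|\le1$, and $|\nabla v|\le8L_0$.
\end{proof}

\end{document}
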